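\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\ra}{\rightarrow}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rp}{Re}
\DeclareMathOperator{\ip}{Im}

\begin{document}

\title[Two-generator hyperbolic lattices]{Two-generator complex and quaternionic hyperbolic lattices in every dimension}
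\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every $n \geq 2$, each of the groups $\PU(n,1)$ and $\Sp(n,1)$ contains a lattice generated by two elements of finite order. In particular, the least number of generators of a complex or quaternionic hyperbolic lattice does not grow with the dimension. The generators are explicit matrices, with entries in the ring of integers of $\IQ(\sqrt{-7})$ and in a maximal quaternion order of discriminant three respectively. To obtain them, we show that over these rings the isometry group of the unimodular Hermitian form of signature $(n,1)$ is generated by the monomial matrices and a single $2 \times 2$ block.
\end{abstract}

\maketitle

\section{Introduction}

One of the simplest measures of the complexity of a lattice in a Lie group is its minimal number of generators. In a fixed simple Lie group this number is at most linear in the covolume (\cite{bgls}, \cite{gelander}), but lower bounds are much harder to find. In higher rank one should not expect any: by Sharma and Venkataramana \cite{sv}, every non-uniform lattice has a subgroup of finite index with three generators, whatever the dimension of the ambient group. The tools behind this result are not available in rank one, where a few elements of a lattice tend to generate a subgroup of infinite index. Moreover, the smallest covolume of a non-uniform arithmetic lattice in $\PU(n,1)$ or $\Sp(n,1)$ grows faster than exponentially with $n$ (\cite{es}, \cite{ek}). This leads to the following question: does the least number of generators of a lattice in these groups tend to infinity with $n$?

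In low dimension many generating sets have been computed. For $n=2$, two-generator lattices appear in the work of Mostow \cite{mostow80} and of Falbel and Parker \cite{fp}, and generators for several modular groups over imaginary quadratic and quaternionic rings are given in \cite{fflp}, \cite{zhao}, \cite{mp}. The Eisenstein and Gaussian modular groups with $n=3$ are treated in \cite{xwj1}, \cite{xwj2}. The monodromy groups of Deligne and Mostow (\cite{dm}, \cite{mostow86}) reach $n=9$, where one finds a lattice which is a quotient of a braid group and therefore has two generators. Finally, Allcock (\cite{allcock1}, \cite{allcock2}) constructed lattices generated by reflections for some values of $n$ up to $13$ in the complex case and up to $7$ in the quaternionic case, and Basak (\cite{basak1}, \cite{basak2}) found small generating sets for the two largest ones.

These results depend on a moduli interpretation or on covering properties of particular Euclidean lattices, and both are confined to small dimensions; the lack of information on modular groups of higher dimension is pointed out in \cite[Remark 3]{fflp}. We are not aware of any published bound, independent of $n$, on the number of generators of a sequence of lattices in $\PU(n,1)$ or $\Sp(n,1)$ with $n \ra \infty$.

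In this paper we answer the question in the negative, for both families of groups.

\begin{theorem}\label{intro: two generators}
For every $n \geq 2$, both $\PU(n,1)$ and $\Sp(n,1)$ contain a non-uniform arithmetic lattice generated by two elements of finite order.
\end{theorem}

The number two is optimal, since a lattice is not cyclic. In the complex case the generators are especially simple. Let $\pi$ be a root of $t^2-t+2$ and consider the Hermitian form $-|x_0|^2+|x_1|^2+\dots+|x_n|^2$. The matrix of order six
\begin{equation}\label{eq: g}
g = \begin{pmatrix} \pi & 1 \\ 1 & \bar\pi \end{pmatrix} \oplus \mathrm{Id}_{n-1}
\end{equation}
and the cyclic permutation of $x_1, \dots, x_n$ generate a lattice, for all $n \geq 2$ (Proposition \ref{prop: complex pair}). The quaternionic generators are of a similar shape (Proposition \ref{prop: quaternionic pair}).

Theorem \ref{intro: two generators} is deduced, in Section \ref{section: two generators}, from a description of two series of modular groups. Let $\cO$ be either the ring of integers of $\IQ(\sqrt{-7})$ or the maximal order $\IZ[\omega] \oplus \IZ[\omega]j$ of the definite quaternion algebra of discriminant three, where $\omega$ is a primitive cube root of unity. Both rings contain an element $\pi$ as above. We denote by $\Gamma_n$ the group of matrices with entries in $\cO$ which preserve the Hermitian form.

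\begin{theorem}\label{intro: generation}
For every $n \geq 2$, the group $\Gamma_n$ is generated by its monomial matrices and by $g$. In particular, it can be generated by four elements.
\end{theorem}

After fixing the notation in Section \ref{section: preliminaries}, we prove Theorem \ref{intro: generation} by induction on $n$. The case $n=2$ is the subject of Section \ref{section: n=2}: in the complex case it rests on a theorem of Zhao \cite{zhao}, and in the quaternionic case on a reduction of heights of the kind used in \cite{allcock1} and \cite{fflp}. This is the only place where a covering argument is needed. For the inductive step we have to connect any two vectors $e,e'$ of square one by a chain of such vectors, each orthogonal to the next. The difficulty is that the orthogonal complement of $e$ and $e'$ is in general definite, and need not contain any vector of square one. In Section \ref{section: neighbours} we use Kneser's method of neighbours \cite{kneser} to change the integral structure, keeping $e$ and $e'$, until such a vector appears. We then bring the chain back to the original integral structure, one neighbour at a time. This is possible because a chain can always be rerouted so as to satisfy one linear condition modulo two, as we show in Section \ref{section: sublattices}. The scheme of that argument, in which unwanted vertices of a complex are avoided by passing through their links, is familiar from proofs of homological stability (see \cite{hv}).

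We stress that our lattices are non-uniform and have torsion. We do not settle the corresponding question for uniform lattices, for torsion-free lattices, or for lattices in $\mathrm{O}(n,1)$.

\section{Preliminary notions}\label{section: preliminaries}

\subsection{The two rings}\label{subsection: rings}
We write Hamilton's quaternions as $\IH = \IC \oplus \IC j$, with $j^2=-1$ and $jz = \bar{z}j$ for $z \in \IC$, and we set $\omega = \frac{-1+\sqrt{-3}}{2}$. The \emph{norm} of $a$ is $|a|^2 = a\bar{a}$. Throughout the paper we are in one of the following two situations, where $U$ denotes the group of units of $\cO$.
\begin{itemize}
\item \emph{Complex case:} $\pi = \frac{1+\sqrt{-7}}{2}$, $\cO = \IZ[\pi]$, $U = \{\pm 1\}$ and $r=7$.
\item \emph{Quaternionic case:} $\pi = 1+\omega+j$, $\cO = \IZ[\omega] \oplus \IZ[\omega]j$, $U = \langle \omega, j \rangle$ and $r=3$. Here $U = \mu_6 \cup \mu_6 j$ has order twelve, $\mu_6$ being the group of sixth roots of unity.
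\end{itemize}
In both cases
\[ \pi + \bar\pi = 1, \qquad \pi\bar\pi = 2, \]
and $\cO$ is a maximal order of class number one, whose only ramified prime is $r$. The elements of norm divisible by $r$ form a two-sided ideal $\mathfrak{r}$.

For a prime $\ell$, a subscript $\ell$ denotes the tensor product with $\IZ_\ell$. If $\ell \neq r$, then $\cO_\ell$ is either an \'etale quadratic $\IZ_\ell$-algebra or the ring of $2\times 2$ matrices over $\IZ_\ell$, so the bilinear form $\bar{a}b + \bar{b}a$ on it is unimodular. Every unit of $\IZ_\ell$ is the norm of a unit of $\cO_\ell$, except for $\ell = 7$ in the complex case, where one obtains exactly the squares.

The ring $\cO/2\cO$ is $\IF_2 \times \IF_2$ in the complex case, and the ring of $2 \times 2$ matrices over $\IF_2$ in the quaternionic case. Let $V$ be a simple right module over it; it has two or four elements respectively. For $p \in \cO$, we write $\ker p$ and $\im p$ for the kernel and the image of the map $a \mapsto ap$ on $V$.

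\begin{lemma}\label{lemma: norm two}
The group $U$ acts transitively on $V \setminus \{0\}$, and $\ker p = \im \bar{p}$ for every $p \in \cO$ of norm two. Moreover:
\begin{enumerate}
\item[\textit{(i)}] In the complex case, the elements of norm two are $\pm\pi, \pm\bar\pi$. One of $\pi,\bar\pi$ acts on $V$ as zero, and the other as the identity.
\item[\textit{(ii)}] In the quaternionic case, the elements of norm two form the single double coset $U(1+j)U$, and they act on $V$ with rank one. Each of the three lines of $V$ is the kernel of such an element, and $\ker p = \ker q$ if and only if $q \in pU$.
\end{enumerate}
\end{lemma}

\begin{proof}
The complex case is immediate. In the quaternionic case $\omega$ permutes cyclically the non-zero elements of $V$, because $1+\omega+\omega^2=0$. The elements of norm two are the $36$ quaternions $a+bj$ with $a,b \in \mu_6$. Up to left multiplication by $\mu_6$ they are determined by the ratio $b/a$. Right multiplication by $\mu_6$ multiplies this ratio by an arbitrary cube root of unity, while right multiplication by $j$ replaces it with $-a/b$: hence there is only one double coset. An element $p$ of norm two is non-zero and singular modulo $2$, so it has rank one, and $\bar{p}p=2$ gives $\im\bar{p} = \ker p$. Finally, the kernel is constant on each of the three cosets $pU$, and the elements $p$, $\omega p$, $\omega^2p$ have three different kernels.
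\end{proof}

\subsection{Hermitian lattices}\label{subsection: lattices}
An \emph{$\cO$-lattice} is a free right $\cO$-module $L$ of finite rank with a non-degenerate Hermitian form $\langle \cdot,\cdot \rangle: L \times L \ra \cO$. Our convention is $\langle xa, yb \rangle = \bar{a}\langle x,y \rangle b$, and matrices act on the left on column vectors. We call $x^2 = \langle x,x \rangle \in \IZ$ the \emph{square} of $x$. The $\cO$-lattice is \emph{unimodular} if its Gram matrix is invertible over $\cO$.

Let $I_{n,1}$ be the $\cO$-lattice with orthogonal basis $e_0, \dots, e_n$, where $e_0^2=-1$ and $e_i^2=1$ for $i \geq 1$. Its isometry group is $\Gamma_n$. By the theorem of Borel and Harish-Chandra, $\Gamma_n$ is a lattice in $\Sp(n,1)$ in the quaternionic case, and it projects onto a lattice in $\PU(n,1)$ in the complex case. These lattices are non-uniform, because the form is isotropic.

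We will use strong approximation in the following form.

\begin{theorem}\label{thm: strong approximation} \cite[Theorem 7.12]{pr}.
Let $G$ be a simply connected, absolutely almost simple algebraic group over $\IQ$, and let $\Sigma$ be a finite set of places containing $\infty$. If $G$ is non-compact at some place of $\Sigma$, then $G(\IQ)$ is dense in the restricted product of the groups $G(\IQ_\ell)$, $\ell \notin \Sigma$.
\end{theorem}

The next lemma is well known; we recall the proof.

\begin{lemma}\label{lemma: uniqueness}
A unimodular Hermitian lattice over $\cO_\ell$ has an orthogonal basis. A unimodular $\cO$-lattice of signature $(n,1)$, with $n \geq 1$, is isometric to $I_{n,1}$.
\end{lemma}

\begin{proof}
In a non-zero unimodular lattice over $\cO_\ell$, choose $x,y$ with $\langle x,y \rangle=1$. Since $(x+y\pi)^2 - x^2 - (y\pi)^2 = \pi+\bar\pi = 1$, one of these three squares is a unit. The corresponding vector spans an orthogonal summand, and the first claim follows by induction.

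Let now $L$ be unimodular of signature $(n,1)$. By the description of the norms of units, $L$ and $I_{n,1}$ are isometric at every prime; for $\ell=7$ in the complex case one uses that both have determinant $-1$, and that diagonal unimodular forms over $\IZ_7$ are classified by rank and determinant modulo squares. The Hasse principle (\cite[Chapter 10]{scharlau}) allows us to place $L$ in $I_{n,1} \otimes \IQ$, where it is the image of $I_{n,1}$ under an adelic isometry. In the quaternionic case the unitary group is simply connected, and Theorem \ref{thm: strong approximation} with $\Sigma = \{\infty\}$ concludes the proof. In the complex case, since the class number is one, the determinant of the adelic isometry is the product of a global element of norm one and of local units of norm one. After multiplying by diagonal matrices we may thus assume that it is trivial, and apply the same theorem to the special unitary group.
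\end{proof}

\subsection{Frames and moves}\label{subsection: frames}
Let $L$ be a unimodular $\cO$-lattice of signature $(n,1)$.

\begin{defi}\label{def: frames}
A \emph{root} is a vector of square one. A \emph{frame} of $L$ is an orthogonal decomposition
\[ L = v\cO \oplus b_1\cO \oplus \dots \oplus b_n\cO, \qquad v^2=-1, \quad b_i^2=1, \]
where the order of the summands is disregarded. The submodules $b_i\cO$ are the \emph{axes} of the frame, and the roots $b_iu$, with $u \in U$, are its \emph{members}. Given a generator $v$ of the negative summand, a member $b$ and an element $p \in \cO$ of norm two, we obtain a new frame by replacing $v$ and $b$ with
\begin{equation}\label{eq: move}
\hat{v} = vp+b, \qquad \hat{b} = v+b\bar{p}
\end{equation}
and keeping the other axes. We call this operation a \emph{move}, and we say that the two frames are \emph{adjacent}.
\end{defi}

Adjacency is symmetric: the move defined by $(\hat{v}, -\hat{b}, \bar{p})$ produces $v$ and $-b$. If $p = w p_0 u$ with $u,w \in U$, then the data $(v,b,p)$ and $(vw, b\bar{u}, p_0)$ define the same frame.

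The matrix of (\ref{eq: move}) is $g_p = \left( \begin{smallmatrix} p & 1 \\ 1 & \bar{p} \end{smallmatrix} \right)$. We regard it as an element of $\Gamma_n$ which fixes $e_2, \dots, e_n$, so that $g = g_\pi$. For $u,w \in U$ we have
\begin{equation}\label{eq: relations}
g_p \diag(u,w) = \diag(w,u)\, g_{\bar{w}pu}, \qquad g_p^{-1} = \diag(1,-1)\, g_{\bar{p}} \diag(1,-1).
\end{equation}
Let $M_n \subset \Gamma_n$ be the finite group of monomial matrices, which is the stabilizer of the standard frame $F_0$ of $I_{n,1}$, and let
\[ \Delta_n = \langle M_n, g \rangle \subset \Gamma_n. \]

\begin{lemma}\label{lemma: frames}
An element $\gamma \in \Gamma_n$ belongs to $\Delta_n$ if and only if $\gamma F_0$ can be reached from $F_0$ by a sequence of moves. In particular, $\Gamma_n = \Delta_n$ if and only if any two frames of $I_{n,1}$ are connected by moves.
\end{lemma}

\begin{proof}
The group $\Gamma_n$ acts transitively on frames and preserves adjacency. The frames adjacent to $F_0$ are those of the form $m g_p F_0$ with $m \in M_n$. By Lemma \ref{lemma: norm two} and (\ref{eq: relations}), every $g_p$ lies in $M_n g^{\pm 1} M_n$. The claim follows.
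\end{proof}

For an $\cO$-lattice $N$, we denote by $\cG(N)$ the graph whose vertices are the roots of $N$, taken up to units, and whose edges join orthogonal roots.

\begin{lemma}\label{lemma: paths}
Let $n \geq 3$ and assume $\Gamma_{n-1} = \Delta_{n-1}$. Let $L$ be a unimodular $\cO$-lattice of signature $(n,1)$. Then every root of $L$ is a member of a frame. If two frames have members in the same connected component of $\cG(L)$, they are connected by moves.
\end{lemma}

\begin{proof}
Applying Lemma \ref{lemma: uniqueness} to orthogonal complements, we see that a root, or a pair of orthogonal roots, can be completed to a frame. Two frames with a common member $x$ induce frames of $x^\perp \cong I_{n-1,1}$, so they are connected by moves by Lemma \ref{lemma: frames}. It now suffices to complete each edge of a path in $\cG(L)$ to a frame.
\end{proof}

\section{Generators for $n=2$}\label{section: n=2}

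In this section we prove that $\Gamma_2 = \Delta_2$. We first show that $\Delta_2$ contains the stabilizer of an isotropic line, and then that this stabilizer generates $\Gamma_2$ together with a transposition.

\subsection{The stabilizer of an isotropic line}
We use the following basis of $I_{2,1}$:
\[ \rho = e_0+e_1, \qquad \nu = e_0+e_1+e_2, \qquad \rho' = e_0+e_2. \]
The vectors $\rho,\rho'$ are isotropic with $\langle \rho,\rho' \rangle = -1$, and $\nu$ is a root orthogonal to both. The transposition $\sigma \in M_2$ of $e_1$ and $e_2$ exchanges $\rho$ and $\rho'$ and fixes $\nu$. For $\xi,\eta \in \cO$ with $\eta+\bar\eta = |\xi|^2$, the \emph{translation} $T_{\xi,\eta} \in \Gamma_2$ is defined by
\[ \rho \mapsto \rho, \qquad \nu \mapsto \nu + \rho\bar\xi, \qquad \rho' \mapsto \rho' + \nu\xi + \rho\eta. \]
The translations are exactly the isometries which fix $\rho$ and act trivially on $\rho^\perp/\rho\cO$. They satisfy
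\begin{equation}\label{eq: Heisenberg}
T_{\xi,\eta}\, T_{\xi',\eta'} = T_{\xi+\xi',\, \eta+\eta'+\bar\xi\xi'}.
\end{equation}
The stabilizer $P \subset \Gamma_2$ of $\rho\cO$ is generated by the translations and by the monomial matrices $\diag(u,u,w)$, with $u,w \in U$.

\begin{lemma}\label{lemma: parabolic}
The group $P$ is contained in $\Delta_2$.
\end{lemma}

\begin{proof}
Let $p$ have norm two and set $R = \sigma g_p^{-1} (\sigma g_p \sigma) \in \Delta_2$. In the basis $e_0,e_1,e_2$, applying in turn $\sigma g_p \sigma$, $g_p^{-1}$ and $\sigma$ we find
\begin{align*}
&(1,1,0) \mapsto (p,1,1) \mapsto (1,0,1) \mapsto (1,1,0),\\
&(0,0,1) \mapsto (1,0,\bar{p}) \mapsto (\bar{p},-1,\bar{p}) \mapsto (\bar{p},\bar{p},-1).
\end{align*}
Hence $R \diag(1,1,-1)$ fixes $\rho$ and sends $\nu = \rho + e_2$ to $\nu - \rho\bar{p}$: it is a translation with $\xi=-p$. The elements of norm two generate $\cO$ additively, because $u = \pi u + \bar\pi u$ for every unit $u$. Thus $\Delta_2$ contains a translation $T_{\xi,\eta}$ for each $\xi \in \cO$, and it remains to treat the translations $T_{0,\eta}$, where $\eta$ is purely imaginary.

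By (\ref{eq: Heisenberg}), commutators provide all the values $\eta = \xi - \bar\xi$. In the complex case this is enough, since $\pi-\bar\pi = \sqrt{-7}$ generates the purely imaginary elements of $\cO$. In the quaternionic case these elements form the group $\IZ\sqrt{-3} \oplus \IZ[\omega]j$, and $\sqrt{-3} = \omega - \bar\omega$. If $\eta \in \mu_6 j$, then $T_{0,\eta}$ fixes $e_2$ and sends $e_0$ to $e_0(1+\eta) + e_1\eta$. As $1+\eta$ has norm two, the frame $T_{0,\eta}F_0$ is adjacent to $F_0$, so $T_{0,\eta} \in \Delta_2$ by Lemma \ref{lemma: frames}.
\end{proof}

\subsection{Reduction of heights}
In the complex case we rely on the following result.

\begin{theorem}\label{thm: zhao} \cite[\S 4]{zhao}.
Consider the Hermitian form $z_1\bar{w}_3 + z_2\bar{w}_2 + z_3\bar{w}_1$ over the ring of integers of $\IQ(\sqrt{-7})$. Its projective isometry group is generated by the stabilizer of the line spanned by $(1,0,0)$ and by the involution $(z_1,z_2,z_3) \mapsto (z_3,-z_2,z_1)$.
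\end{theorem}

\begin{prop}\label{prop: n=2}
In both cases, $\Gamma_2 = \Delta_2$.
\end{prop}

\begin{proof}
By Lemma \ref{lemma: parabolic}, it suffices to prove that $\Gamma_2 = \langle P, \sigma \rangle$. In the complex case this is Theorem \ref{thm: zhao}, read in the basis $\rho,\nu,-\rho'$: the involution is $-\sigma$, and the scalar $-1$ belongs to $P$.

Consider the quaternionic case. Let $\gamma \in \Gamma_2$ and write $\gamma\rho = \rho a + \nu z + \rho' m$. If $m=0$, then $z=0$ because $\gamma\rho$ is isotropic, and so $\gamma \in P$. We show that, if $m \neq 0$, the positive integer $|m|^2$ can be decreased by multiplying $\gamma$ on the left by translations and by $\sigma$. Set
\[ A = am^{-1} = A_1 + A_2j, \qquad Z = zm^{-1} = Z_1 + Z_2j, \]
with $A_i,Z_i \in \IC$. Isotropy means that $2\rp A = |Z|^2$, hence
\begin{equation}\label{eq: height}
|A|^2 = \tfrac{1}{4}|Z|^4 + (\ip A_1)^2 + |A_2|^2.
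\end{equation}
The translation $T_{\xi,\eta}$ preserves $m$ and replaces $(Z,A)$ with $(Z+\xi, A+\bar\xi Z+\eta)$. Since $\sigma$ exchanges $a$ and $m$, we only need to achieve $|A|<1$ by translations.

The covering radius of $\IZ[\omega]$ is $1/\sqrt{3}$, so we may assume that $s = \max\{|Z_1|,|Z_2|\}$ is at most $1/\sqrt{3}$. Using a translation $T_{0,\eta}$, we may also assume $|A_2|^2 \leq 1/3$ and $|\ip A_1| \leq \sqrt{3}/2$. If $|\ip A_1| \leq 2/3$, then (\ref{eq: height}) gives $|A|^2 \leq \frac19 + \frac49 + \frac13 < 1$.

Otherwise, choose $\xi \in U$ such that the component $\zeta \in \IC$ of $\bar\xi Z \in \IC \oplus \IC j$ has absolute value $s$ and forms an angle of at most $30^\circ$ with the negative real axis. This is possible, since the components in $\IC$ of $Z$ and $jZ$ are $Z_1$ and $-\bar{Z}_2$. We apply $T_{\xi,1+\omega}$. The new value of $|Z|^2$ is
\[ |Z+\xi|^2 \leq 2s^2 + 1 - \sqrt{3}\,s \leq 1. \]
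The new value of $\ip A_1$ is $\ip A_1 + \frac{\sqrt{3}}{2} + \ip \zeta$, whose distance from $\sqrt{3}\,\IZ$ is at most
\[ \left( \tfrac{\sqrt{3}}{2} - \tfrac{2}{3} \right) + \tfrac{s}{2} < \tfrac15 + \tfrac{3}{10} = \tfrac12. \]
After a further translation $T_{0,\eta}$ we obtain $|A|^2 \leq \frac14 + \frac14 + \frac13 < 1$.
\end{proof}

\section{Roots satisfying a linear condition modulo two}\label{section: sublattices}

Throughout this section $L$ is a unimodular $\cO$-lattice of signature $(n,1)$ with $n \geq 3$, $V$ is a simple right $\cO/2\cO$-module, and
\[ \varphi: L \ra V \]
is a surjective $\cO$-linear map, with kernel $N$. Our goal is to compare the connected components of $\cG(N)$ with those of $\cG(L)$. To this end we attach a component of $\cG(N)$ to each frame of $L$, in a way which is unchanged by moves.

We say that a root is \emph{good} if it lies in $N$, and we write $x \sim y$ if two good roots lie in the same component of $\cG(N)$. A frame is \emph{bad} if none of its members is good. By Lemma \ref{lemma: norm two}, if an axis of a frame is not contained in $N$, then $\varphi$ takes every non-zero value on the members lying on that axis. We will use this without further mention.

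\subsection{Short roots of a frame}\label{subsection: short roots}
Fix a frame $F$ and a generator $v$ of its negative summand. The letters $b,b',b''$ always denote members of $F$ on different axes, and $p,q$ denote elements of norm two. The following vectors are roots:
\begin{align*}
f(b,p) &= v + b\bar{p}, & k(b,b') &= v+b+b',\\
l(p,q;b,b') &= vp + b + b'q, & h(p;b,b',b'') &= vp+b+b'+b''.
\end{align*}
We call the vectors in the first line the \emph{short roots} of $F$, of type $f$ and of type $k$ respectively. Up to units, these two sets do not depend on the choice of $v$. A direct computation gives the following orthogonality relations, the last of which uses $\bar\pi^2 = \bar\pi - 2$:
\begin{gather}
k(b,b') \perp k(b,b''), \label{eq: kk}\\
f(b,p) \perp l(p,q;b,b'), \qquad f(b,p) \perp h(p;b,b',b''), \label{eq: f}\\
k(b',b'') \perp l(p,p;b,b'), \label{eq: kl}\\
k(b,b') \perp l(\pi,\pi-1;b,b'), \qquad l(\pi,\pi-1;b,b') \perp h(\bar\pi;-b,b',b''). \label{eq: pi}
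\end{gather}

\begin{rem}\label{rem: third axis}
Let $F$ be bad and let $a,a' \in V$ be non-zero, possibly equal. Any two pairs $(b,b')$ with $\varphi(b)=a$ and $\varphi(b')=a'$ are linked by a sequence of such pairs, where at each step one entry is replaced with a member on a third axis. Indeed, since $n \geq 3$, these steps lead from any ordered pair of distinct axes to any other, and an entry can be changed within its own axis in two steps. By (\ref{eq: kk}), if $a+a' = \varphi(v)$ then the corresponding good roots $k(b,b')$ all lie in one component of $\cG(N)$.
\end{rem}

The following proposition is the core of the argument.

\begin{prop}\label{prop: bad frames}
Let $F$ be a bad frame.
\begin{enumerate}
\item[\textit{(i)}] The frame $F$ has good short roots, and they all lie in one component $c(F)$ of $\cG(N)$.
\item[\textit{(ii)}] If $\hat{F}$ is a bad frame adjacent to $F$, then $c(\hat{F}) = c(F)$.
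\end{enumerate}
\end{prop}

One part of it can be proved for the two rings at once. The rest is proved in \S \ref{subsection: complex} and \S \ref{subsection: quaternionic}.

\begin{lemma}\label{lemma: v good}
Proposition \ref{prop: bad frames}(i) holds if $\varphi(v)=0$.
\end{lemma}

\begin{proof}
The root $k(b,b')$ is good if and only if $\varphi(b) = \varphi(b')$. By Remark \ref{rem: third axis}, the roots for which this common value is a given $a \neq 0$ lie in one component $C_a$.

The root $f(b,p)$ is good if and only if $\varphi(b) \in \ker\bar{p} = \im p$. In this case, let $a \in V$ be any element with $ap = \varphi(b)$, and choose $b',b''$ with $\varphi(b') = \varphi(b'') = a$. Then $l(p,p;b,b')$ is good, and by (\ref{eq: f}) and (\ref{eq: kl})
\[ f(b,p) \sim l(p,p;b,b') \sim k(b',b''). \]
Hence $f(b,p) \in C_a$. In the complex case there is only one possible value of $a$, and we are done. In the quaternionic case, given distinct non-zero $a,a' \in V$, choose $p$ with $\ker p = \{0,a+a'\}$ and $b$ with $\varphi(b) = ap = a'p$. Then $f(b,p)$ lies both in $C_a$ and in $C_{a'}$, so these components coincide.
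\end{proof}

\subsection{The complex case}\label{subsection: complex}
Here $V = \IF_2$. The definitions and the relations above are symmetric in $\pi$ and $\bar\pi$, so we may assume that $\pi$ acts on $V$ as zero and $\bar\pi$ as the identity.

\begin{proof}[Proof of Proposition \ref{prop: bad frames} in the complex case]
\textit{(i)} By Lemma \ref{lemma: v good} we may assume $\varphi(v)=1$. Then no root of type $k$ is good, and the good roots of type $f$ are the roots $f(b,\pi)$, for all members $b$. The roots $l(\pi,\pi-1;b,b')$ and $h(\bar\pi;b,b',b'')$ are good as well. From (\ref{eq: f}) and (\ref{eq: pi}) we get
\[ f(b,\pi) \sim l(\pi,\pi-1;b,-b') \sim h(\bar\pi;-b,-b',b''). \]
The last root is symmetric in $b$ and $b'$, so $f(b,\pi) \sim f(b',\pi)$ whenever $b,b'$ lie on different axes. The claim follows.

\textit{(ii)} After possibly exchanging the two frames and changing signs, $\hat{F}$ is given by $\hat{v} = v\pi+b$ and $\hat{b} = v+b\bar\pi$. Since $\varphi(\hat{b}) = \varphi(v)+1$ is non-zero, we have $\varphi(v)=0$, and $k(b,b')$ is a good short root of $F$. On the other hand,
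\[ \hat{v} - b'\bar\pi = l(\pi,\pi-1;b,b') \]
is a good short root of $\hat{F}$. These two roots are orthogonal by (\ref{eq: pi}).
\end{proof}

\subsection{The quaternionic case}\label{subsection: quaternionic}
Set $p_0 = 1+j$. By Lemma \ref{lemma: norm two}, every move can be written in the form
\begin{equation}\label{eq: standard move}
\hat{v} = vp_0+b, \qquad \hat{b} = v + b\bar{p}_0.
\end{equation}
The elements $p_0$ and $\bar{p}_0$ are congruent modulo $2$, so they act on $V$ in the same way, and their kernel is equal to their image. We write
\[ V = \{0,\alpha,\beta,\beta'\}, \]
where $\alpha$ spans this kernel, $\beta = \alpha\omega^2$ and $\beta' = \alpha\omega$. Then $\beta p_0 = \beta' p_0 = \alpha$. Consequently $j = p_0 - 1$ fixes $\alpha$ and exchanges $\beta$ and $\beta'$.

\begin{proof}[Proof of Proposition \ref{prop: bad frames} in the quaternionic case]
We divide the proof into four steps.

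\emph{Step 1: in a bad frame $F$ with $\varphi(v) \neq 0$, the good roots of type $k$ lie in one component, and so do the good roots of type $f$.} The root $k(b,b')$ is good exactly when $\varphi(b)$ and $\varphi(b')$ are the two non-zero elements different from $\varphi(v)$. Such roots exist, and Remark \ref{rem: third axis} applies to them.

Fix $p$ with $\ker p = \im\bar{p} = \{0,\varphi(v)\}$. If $f(b,q)$ is good, then $\im\bar{q} = \im\bar{p}$, so $q = pu$ for a unit $u$ and $f(b,q) = f(b\bar{u},p)$. The good roots of type $f$ are therefore the roots $f(b,p)$ with $\varphi(b) \in \{a,a'\}$, where $a,a'$ are the two elements outside $\ker\bar{p}$. If $\varphi(b)=a$ and $\varphi(b')=a'$, choose $b''$ with $\varphi(b'') = a+a'$. Since $\varphi(v)p=0$, the root $h(p;b,b',b'')$ is good, and it is orthogonal to $f(b,p)$ and to $f(b',p)$ by (\ref{eq: f}). Thus $f(b,p) \sim f(b',p)$ for all such pairs, and we conclude by Remark \ref{rem: third axis}.

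Together with Lemma \ref{lemma: v good}, this allows us to define $c(F)$, for every bad frame $F$, as the component containing its good roots of type $k$.

\emph{Step 2: if $F,\hat{F}$ are bad frames related by (\ref{eq: standard move}), and both $y = \varphi(v)$ and $\hat{y} = \varphi(\hat{v})$ belong to $\{\beta,\beta'\}$, then $c(F) = c(\hat{F})$.} We have $\hat{y}+yj \in \{0,\alpha\}$. The two elements of $V \setminus \{0,y\}$ are $\alpha$ and $yj$, and $p_0$ maps them to $0$ and $\alpha$. Hence there is $a \in V \setminus \{0,y\}$ with $ap_0 = \hat{y}+yj$. Choose $b',b''$ with $\varphi(b')=a$ and $\varphi(b'') = a+y$, and consider
\[ x = v+b'+b'', \qquad \hat{x} = \hat{v}+b'+b''j. \]
They are roots of type $k$ of $F$ and of $\hat{F}$ respectively. The first is clearly good, and so is the second, because
\[ \varphi(\hat{x}) = \hat{y} + a + (a+y)j = \hat{y} + ap_0 + yj = 0. \]
Finally, $\langle x,\hat{x} \rangle = -p_0+1+j = 0$.

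\emph{Step 3: proof of (i).} By Lemma \ref{lemma: v good} we may assume $\varphi(v) \neq 0$, and by Step 1 it is enough to find one good root of type $f$ in $c(F)$. Multiplying $v$ by a unit, we arrange that $\varphi(v) = \beta$. Choose $b$ with $\varphi(b) = \beta$ and let $\hat{F}$ be given by (\ref{eq: standard move}). Then $\varphi(\hat{v}) = \varphi(\hat{b}) = \alpha+\beta = \beta'$, so $\hat{F}$ is bad and $c(\hat{F}) = c(F)$ by Step 2. Choose $b'$ with $\varphi(b') = \alpha$. Since $p_0+\omega = \pi$, we can write
\[ \hat{x} = \hat{v} + \hat{b}\omega + b' = v\pi + b(1+\bar{p}_0\omega) + b'. \]
This is a root of type $k$ of $\hat{F}$, and it is good because $\beta' + \beta'\omega + \alpha = \beta'+\beta+\alpha = 0$. The second expression shows that it is orthogonal to $f(b',\pi) = v+b'\bar\pi$. The latter root is good, since $\alpha\bar\pi = \alpha\bar{p}_0 + \alpha\omega^2 = \beta$. Therefore $f(b',\pi) \in c(F)$.

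\emph{Step 4: proof of (ii).} Let $F,\hat{F}$ be related by (\ref{eq: standard move}). By Step 2 we may assume that one of $\varphi(v)$, $\varphi(\hat{v})$ lies in $\{0,\alpha\}$. The argument below is unchanged if $p_0$ is replaced with $\bar{p}_0$, so by reversing the move we may suppose that $\varphi(v) \in \{0,\alpha\}$. We use that $\varphi(b) \neq 0$ and $\varphi(\hat{b}) = \varphi(v) + \varphi(b)\bar{p}_0 \neq 0$.
\begin{itemize}
\item If $\varphi(v)=0$, then $\varphi(\hat{v}) = \varphi(b) \in \{\beta,\beta'\}$. We choose $b'$ with $\varphi(b') = \alpha$.
\item If $\varphi(v)=\alpha$, then $\varphi(\hat{v}) = \varphi(b) = \alpha$. We choose $b'$ with $\varphi(b') = \beta$.
\end{itemize}
In both cases $f(b',p_0)$ is good and $\varphi(b') \neq \varphi(\hat{v})$. We can then choose $b''$ such that
\[ \hat{v}+b'+b'' = h(p_0;b',b,b'') \]
is good. This short root of $\hat{F}$ is orthogonal to $f(b',p_0)$ by (\ref{eq: f}), so $c(\hat{F}) = c(F)$ by (i).
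\end{proof}

\subsection{Comparison of the two graphs}
If a frame $F$ is not bad, we define $c(F)$ as the component of $\cG(N)$ containing its good members. This makes sense, because members on different axes are orthogonal.

\begin{prop}\label{prop: all frames}
If $F$ and $\hat{F}$ are adjacent frames of $L$, then $c(F) = c(\hat{F})$.
\end{prop}

\begin{proof}
This is clear if the frames have a common good member, and it is Proposition \ref{prop: bad frames} if they are both bad. Otherwise, with the notation of (\ref{eq: move}), none of the $n-1$ common axes lies in $N$, and by symmetry we may assume that $\hat{b} = f(b,p)$ is good. If $b$ is not good, then $F$ is bad and $\hat{b}$ is one of its good short roots, so it lies in $c(F)$.

If $b$ is good too, then $\varphi(v)=0$. Reversing the move if necessary, we may assume that $\ker p \neq 0$. Choose $b',b''$ on the common axes with $\varphi(b') = \varphi(b'') \in \ker p$. By (\ref{eq: kl}) and (\ref{eq: f}),
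\[ b, \quad k(b',b''), \quad l(p,p;b,b'), \quad f(b,p) = \hat{b} \]
is a path in $\cG(N)$.
\end{proof}

\begin{cor}\label{cor: rerouting}
Assume $\Gamma_{n-1} = \Delta_{n-1}$. If two roots of $N$ are connected in $\cG(L)$, then they are connected in $\cG(N)$.
\end{cor}

\begin{proof}
By Lemma \ref{lemma: paths}, the two roots are members of frames $F,F'$ which are connected by moves. They lie in $c(F)$ and in $c(F')$ respectively, and these components are equal by Proposition \ref{prop: all frames}.
\end{proof}

\section{Generators for arbitrary $n$}\label{section: neighbours}

In this section we complete the proof of Theorem \ref{intro: generation}. As before, $L$ is a unimodular $\cO$-lattice of signature $(n,1)$, with $n \geq 3$.

\subsection{Chains of neighbours}

\begin{defi}
Two unimodular $\cO$-lattices $L',L''$ of full rank in $L \otimes \IQ$ are \emph{neighbours} if $L'/(L' \cap L'')$ and $L''/(L' \cap L'')$ are simple $\cO/2\cO$-modules.
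\end{defi}

The next lemma lets us avoid degenerate pairs of roots, as well as any difficulty at the ramified prime.

\begin{lemma}\label{lemma: ramified prime}
Let $e,e' \in L$ be roots. There exists a root $x \in L$ orthogonal to $e$ such that $|\langle x,e' \rangle|^2 \not\equiv 1 \pmod{r}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma: uniqueness} there is a frame with generators $v,b_1,\dots,b_n$ and $b_n=e$. The vectors $b_1$ and $b_2 + (v \pm b_1)t$, for $t \in \IZ$, are roots orthogonal to $e$. Suppose that none of them has the required property, and set $a = \langle b_2,e' \rangle$ and $d_\pm = \langle v \pm b_1, e' \rangle$. Then
\[ 2|d_\pm|^2 = |a+d_\pm|^2 + |a-d_\pm|^2 - 2|a|^2 \equiv 0 \pmod{r}, \]
so $d_\pm \in \mathfrak{r}$. It follows that $2\langle b_1,e' \rangle = d_+ - d_-$ lies in $\mathfrak{r}$. This contradicts $|\langle b_1,e' \rangle|^2 \equiv 1 \pmod{r}$.
\end{proof}

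\begin{prop}\label{prop: chain}
Let $e,e' \in L$ be non-orthogonal roots with $|\langle e,e' \rangle|^2 \not\equiv 1 \pmod{r}$. There exist unimodular $\cO$-lattices $L = L^{(0)}, L^{(1)}, \dots, L^{(t)}$ in $L \otimes \IQ$ such that:
\begin{enumerate}
\item[\textit{(i)}] any two consecutive ones are neighbours;
\item[\textit{(ii)}] they all contain $e$ and $e'$;
\item[\textit{(iii)}] $L^{(t)}$ contains a root orthogonal to both $e$ and $e'$.
\end{enumerate}
\end{prop}

\begin{proof}
The $\cO$-lattice $e\cO + e'\cO$ has an orthogonal basis with squares $1$ and $1 - |\langle e,e' \rangle|^2$. The second number is negative and prime to $r$. Hence the orthogonal complement $W$ of $e,e'$ in $L \otimes \IQ$ is positive definite, of dimension $n-1 \geq 2$. Let $K = L \cap W$. We let $G$ be the algebraic group $\SU(W)$ in the complex case and $\mathrm{U}(W)$ in the quaternionic case. It is simply connected and absolutely almost simple, and $G(\IQ_2)$ is isomorphic to $\SL_{n-1}(\IQ_2)$ or $\Sp_{2n-2}(\IQ_2)$ respectively. Isometries of $W$ and of its completions are extended by letting them fix $e$ and $e'$.

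\emph{Step 1: for every prime $\ell$, the lattice $K_\ell$ contains a vector of square one.} The lattice $K_r$ is unimodular of rank at least two, and it has an orthogonal basis by Lemma \ref{lemma: uniqueness}. It represents $1$: in the quaternionic case because every unit is a norm, and in the complex case because a binary unimodular quadratic form over $\IZ_7$ represents all units.

Let now $\ell \neq r$, and let $d \in \{2,4\}$ be the rank of $\cO$ over $\IZ$. With the bilinear form $\langle x,y \rangle + \langle y,x \rangle$, the orthogonal complement of $e$ in $L_\ell$ is a unimodular $\IZ_\ell$-lattice of rank $dn$. It contains $K_\ell$ as a direct summand of rank $d(n-1) > dn/2$, so the bilinear form cannot vanish identically on $K_\ell$ modulo $\ell$. By polarization, $K_\ell$ contains a vector whose square is a unit. Since every unit is a norm, a multiple of it has square one.

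\emph{Step 2: there is $w \in W$ with $w^2=1$ and $w \in K_\ell$ for all odd $\ell$.} By Step 1 and the Hasse--Minkowski theorem, $W$ contains a vector $w_0$ of square one. By Witt's theorem, $G(\IQ_\ell)$ acts transitively on the vectors of square one in $W_\ell$; in the complex case the determinant can be corrected, because $\dim W \geq 2$. Therefore, in the restricted product of the groups $G(\IQ_\ell)$ for $\ell$ odd, the elements $(h_\ell)$ such that $h_\ell w_0 \in K_\ell$ for all $\ell$ form a non-empty open set. By Theorem \ref{thm: strong approximation} with $\Sigma = \{\infty,2\}$, this set contains an element of $G(\IQ)$. We let $w$ be the image of $w_0$ under it.

We now fix $x \in K_2$ with $x^2=1$, and $h \in G(\IQ_2)$ with $hx=w$.

\emph{Step 3: a factorization of $h$.} Let $\lambda = \pi\bar\pi^{-1}$, which has norm one. Let $\tau \in \mathrm{U}(W_2)$ be the isometry which sends $x$ to $x\lambda$ and fixes $x^\perp$. We have $\IZ[\pi] \otimes \IZ_2 \cong \IZ_2 \times \IZ_2$, and the two components of $\lambda$ have valuations $1$ and $-1$. If $\varepsilon,\bar\varepsilon$ are the corresponding idempotents, then
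\[ \cO_2 = \varepsilon\cO_2 \oplus \bar\varepsilon\cO_2, \qquad \lambda\cO_2 = 2\varepsilon\cO_2 \oplus \tfrac12\bar\varepsilon\cO_2. \]
Since $x\cO_2$ is an orthogonal summand of $L_2$, the quotients of $L_2$ and $\tau L_2$ by their intersection are isomorphic to $\varepsilon\cO_2/2\varepsilon\cO_2$ and $\bar\varepsilon\cO_2/2\bar\varepsilon\cO_2$. Both are simple $\cO/2\cO$-modules.

Let $C \subset \mathrm{U}(W_2)$ be the stabilizer of $L_2$, which is an open subgroup. In the standard representation of $G(\IQ_2)$, the element $\tau$ is diagonalizable, with eigenvalues of valuations $(1,0,\dots,0)$ in the complex case and $(1,0,\dots,0,-1)$ in the quaternionic case. Conjugation by $\tau$ and conjugation by $\tau^{-1}$ thus contract the unipotent radicals of two opposite proper parabolic subgroups of $G(\IQ_2)$. Every element of these radicals is conjugate into $C$ by a power of $\tau$, and the two radicals generate $\SL_{n-1}(\IQ_2)$, respectively $\Sp_{2n-2}(\IQ_2)$. Hence $G(\IQ_2) \subset \langle C,\tau \rangle$, and we can write
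\[ h = h_1 \cdots h_t, \qquad h_i \in C \cup \{\tau,\tau^{-1}\}. \]

\emph{Step 4: the chain.} Let $L^{(i)} \subset L \otimes \IQ$ be the $\cO$-lattice whose completion is $h_1 \cdots h_i L_2$ at the prime $2$ and $L_\ell$ at every odd prime $\ell$. It is unimodular and it contains $e$ and $e'$. By Step 3, $L^{(i-1)}$ and $L^{(i)}$ are either equal or neighbours. Moreover $w \in L^{(t)}$, by Step 2 and because $w = hx \in hL_2$. Deleting repetitions, we obtain the required chain.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem \ref{intro: generation}]
We prove that $\Gamma_n = \Delta_n$ by induction on $n$. The case $n=2$ is Proposition \ref{prop: n=2}. Let $n \geq 3$, assume $\Gamma_{n-1} = \Delta_{n-1}$ and set $L = I_{n,1}$. By Lemma \ref{lemma: frames} and Lemma \ref{lemma: paths}, it suffices to show that $\cG(L)$ is connected.

Let $e,e'$ be two roots. By Lemma \ref{lemma: ramified prime}, after replacing $e$ with a root orthogonal to it, we may assume $|\langle e,e' \rangle|^2 \not\equiv 1 \pmod{r}$. If $e \perp e'$ there is nothing to prove. Otherwise, take a chain $L^{(0)},\dots,L^{(t)}$ as in Proposition \ref{prop: chain}. The roots $e,e'$ are connected in $\cG(L^{(t)})$, by a path of length two. Suppose that they are connected in $\cG(L^{(i)})$ for some $i \geq 1$. Corollary \ref{cor: rerouting} applies to $L^{(i)}$ and $N = L^{(i)} \cap L^{(i-1)}$, which contains $e$ and $e'$. It shows that they are connected in $\cG(N)$, hence in $\cG(L^{(i-1)})$. After $t$ steps we find that they are connected in $\cG(L)$.

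The statement on four generators is verified in Remark \ref{rem: four generators} below.
\end{proof}

\begin{rem}
For $n \geq 3$, the two copies of $\Gamma_{n-1}$ which fix $e_n$ and $e_{n-1}$ contain $g$, and together they generate $M_n$. Thus $\Gamma_n$ is generated by the stabilizers of two orthogonal hyperplanes. For $n=2$, subgroups of Picard modular groups obtained in this way are studied in \cite{pw} under the name of hybrids.
\end{rem}

\section{Lattices with two generators}\label{section: two generators}

We now prove Theorem \ref{intro: two generators}, by exhibiting two elements of finite order which generate a subgroup of finite index in $\Gamma_n$. Let $n \geq 2$, and denote by $s_i \in M_n$ the change of sign of $e_i$. The block of $g$ in (\ref{eq: g}) has entries in the commutative ring $\IZ[\pi]$, trace $1$ and determinant $1$. Therefore $g$ has order six and $g^3 = s_0s_1$.

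\begin{lemma}\label{lemma: finite index}
Let $H \subset \Gamma_n$ be a subgroup containing $g$, such that $H \cap M_n$ acts transitively on the axes $e_1\cO,\dots,e_n\cO$. In the quaternionic case, assume also that $H$ contains a diagonal matrix whose first two entries are $(-j,\omega)$ or $(\omega,-j)$. Then $H$ has finite index in $\Gamma_n$.
\end{lemma}

\begin{proof}
We claim that every element of $U \times U$ occurs as the first two entries of a diagonal matrix in $H$. The group $H$ contains $g^3 = s_0s_1$, its conjugate $s_0s_2$, and so $s_1s_2$. This proves the claim in the complex case.

In the quaternionic case, $H$ contains $g_{\bar\pi} = s_1s_2\, g^{-1} s_1s_2$ by (\ref{eq: relations}). We have $\pi\omega = -1+\bar\omega j$, hence $j\pi\omega = -j-\omega = \bar\pi$. The first relation in (\ref{eq: relations}) then reads
\begin{equation}\label{eq: exchange}
g_\pi \diag(\omega,-j) = \diag(-j,\omega)\, g_{\bar\pi}.
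\end{equation}
Thus, together with the given diagonal matrix, $H$ contains the one obtained by exchanging its first two entries. Since $j$ and $\omega$ have coprime orders and generate $U$, the pairs $(-j,\omega)$ and $(\omega,-j)$ generate $U \times U$. The claim follows.

Let $m \in M_n$. By transitivity we can write $m = m_1m_2$, where $m_1 \in H \cap M_n$ and $m_2$ preserves $e_1\cO$. The conjugate $m_2gm_2^{-1}$ depends only on the first two diagonal entries of $m_2$, so it lies in $H$ by the claim. Hence $H$ contains the subgroup $H_0$ generated by all the elements $mgm^{-1}$. This subgroup contains $g$ and is normalized by $M_n$, so $\Gamma_n = H_0M_n$ by Theorem \ref{intro: generation}. As $M_n$ is finite, the lemma is proved.
\end{proof}

In the complex case, the lemma immediately gives the following result.

\begin{prop}\label{prop: complex pair}
For every $n \geq 2$, the matrix $g$ and the cyclic permutation of $e_1,\dots,e_n$ generate a group whose image in $\PU(n,1)$ is a lattice.
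\end{prop}

In the quaternionic case we twist the cyclic permutation by units. Let $m=n$ if $6 \nmid n$, and $m=n-1$ if $6 \mid n$. Then $m$ is odd or prime to three, and we choose $u_0,u \in U$ as follows:
\begin{itemize}
\item if $m$ is odd, $u = \omega$ and $u_0 \in \{\pm j\}$ is such that $u_0^m = -j$;
\item if $m$ is even, $u = -j$ and $u_0 \in \{\omega,\bar\omega\}$ is such that $u_0^m = \omega$.
\end{itemize}
Let $B \in M_n$ be defined by
\[ e_0 \mapsto e_0u_0, \qquad e_i \mapsto e_{i+1} \quad (1 \leq i < m), \qquad e_m \mapsto e_1u, \]
and by $e_n \mapsto e_n$ if $m<n$. If $6 \nmid n$, we set $A=g$. If $6 \mid n$, we let $A$ be the product of $g$ and of the cyclic permutation of the five vectors $e_{n-4},\dots,e_n$.

\begin{prop}\label{prop: quaternionic pair}
For every $n \geq 2$, the elements $A$ and $B$ have finite order and generate a lattice in $\Sp(n,1)$.
\end{prop}

\begin{proof}
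Let $H = \langle A,B \rangle$. If $6 \mid n$, then $n-4 \geq 2$, so the two factors of $A$ commute. Their orders are six and five, hence $A$ has order thirty and both factors belong to $H$. In all cases, then, $H$ contains $g$ and $H \cap M_n$ acts transitively on the axes. The element $B$ lies in the finite group $M_n$, and $B^m$ is a diagonal matrix whose first two entries $(u_0^m,u)$ are $(-j,\omega)$ or $(\omega,-j)$. We conclude by Lemma \ref{lemma: finite index}.
\end{proof}

Subgroups of finite index in $\Gamma_n$ are arithmetic and non-uniform, so Proposition \ref{prop: complex pair} and Proposition \ref{prop: quaternionic pair} prove Theorem \ref{intro: two generators}.

\begin{rem}\label{rem: four generators}
The whole group $\Gamma_n$ is generated by $g$, two generators of the symmetric group on $e_1,\dots,e_n$, and one diagonal matrix. In the complex case we can take $s_1$, because $s_0 = g^3s_1$. In the quaternionic case we can take $\diag(-j,\omega,1,\dots,1)$: as in the proof of Lemma \ref{lemma: finite index}, relation (\ref{eq: exchange}) yields $\diag(\omega,-j,1,\dots,1)$, and these two matrices generate $M_n$ together with the permutations.
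\end{rem}

\end{document}
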